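\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\Sa}{{\mathcal S}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spn}{\operatorname{span}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Orbital Stability of Periodic Waves]{NECESSARY AND SUFFICIENT CONDITIONS FOR ORBITAL STABILITY OF PERIODIC TRAVELING WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic traveling waves of $u_t+(f(u))_x-(\MM u)_x=0$ with $f$ real-analytic. Under the usual spectral hypothesis on the linearized operator, we prove that a wave is orbitally stable to co-periodic perturbations if and only if it is a strict local minimizer of the energy at fixed mass and momentum, modulo translations. Degeneracies of every order are included, and well-posedness is not assumed. The condition is equivalent to a convexity property of the energy surface function. For the generalized KdV equation we remove the spectral hypothesis altogether, so that every periodic wave is classified with respect to its minimal period. We also remove it for single-lobe waves of the fractional KdV equation. As an example, the cnoidal wave of the modified KdV equation at the critical modulus is shown to be stable.
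\end{abstract}

\maketitle

\section{Introduction}

The stability of the cnoidal waves of the Korteweg-de Vries (KdV) equation was discussed by Benjamin \cite{benjamin}, and was proved for perturbations of the same period by Angulo, Bona and Scialom \cite{ABS}. The mechanism is that of the Lagrange-Dirichlet theorem: the wave minimizes the energy among nearby functions with the same mass and momentum. Many sufficient conditions for stability have since been derived from this principle. Here we prove that, for a large class of waves, it is also necessary.

We consider real $L$-periodic solutions of
\begin{equation}\label{eq}
u_t+(f(u))_x-(\MM u)_x=0 .
\end{equation}
The function $f$ is smooth, and $\MM$ is a Fourier multiplier whose symbol $\theta$ is real and even and satisfies
\begin{equation}\label{symbol}
\upsilon_1|\kappa|^m\leq\theta(\kappa)\leq\upsilon_2|\kappa|^m \quad\mbox{for large } |\kappa|,\qquad m,\upsilon_1,\upsilon_2>0 .
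\end{equation}
The energy space is $X=H^{\frac m2}_{per}([0,L])$. So that the energy is smooth on $X$, we always assume that \emph{either $m>1$, or $f$ is a polynomial of degree $\nu$ with $(\nu+1)(1-m)<2$}. With $W'=f$ and $N(u)=\int_0^LW(u)dx$, the energy, momentum and mass are
$$
P(u)=\frac12\la\MM u,u\ra-N(u),\qquad F(u)=\frac12\int_0^Lu^2dx,\qquad M(u)=\int_0^Lu\,dx .
$$

Throughout, $\phi(x-\omega t)$ is a traveling wave with a smooth, nonconstant, $L$-periodic profile. Thus, for some constant $A$,
\begin{equation}\label{wave}
\MM\phi+\omega\phi-f(\phi)+A=0 .
\end{equation}
This says that $\phi$ is a critical point of $G=P+\omega F+AM$. The Hessian of $G$ at $\phi$ is
$$
\LL=\MM+\omega-f'(\phi),\qquad q(v)=\la\LL v,v\ra,
$$
and $\LL\phi'=0$. Let $\Omega_\phi$ be the set of translates of $\phi$, let $d(u,\Omega_\phi)$ be the distance to it in $X$, and put
$$
\Sigma=\{u\in X;\ M(u)=M(\phi),\ F(u)=F(\phi)\}.
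$$
We call $\phi$ a \emph{strict minimizer} if there is $\ve_0>0$ such that $P(u)>P(\phi)$ for all $u\in\Sigma$ with $0<d(u,\Omega_\phi)\leq\ve_0$. We denote by $n_c$ and $z_c$ the negative index and the nullity of $q$ on $\{1,\phi,\phi'\}^\perp$. The following hypotheses will appear.

\begin{enumerate}
\item[$(H_0)$] $\LL$ has exactly one negative eigenvalue, which is simple, and $\ker\LL=\R\phi'$.
\item[$(O)$] $\phi$ is even, and $q(v)>0$ for every odd $v\in X\setminus\R\phi'$.
\item[$(S)$] Either $n_c+z_c\leq1$, or $(O)$ holds and $n_c\geq1$.
\end{enumerate}

Hypothesis $(H_0)$ is the standard one, and it implies $(S)$. Our main result, Theorem \ref{main}, states that \emph{if $f$ is real-analytic and $(S)$ holds, then $\phi$ is orbitally stable if and only if it is a strict minimizer}. Under $(H_0)$, Theorem \ref{surface} expresses this condition through the energy surface function. We then show that $(S)$ holds automatically for every periodic wave of the generalized KdV equation, with $L$ the minimal period (Theorem \ref{gkdv}), and for every single-lobe wave of the fractional KdV equation (Theorem \ref{fkdv}). In these two cases no spectral or nondegeneracy hypothesis remains.

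Our starting point is the work of Alves, Natali and Pastor \cite{ANP}. They assume $(H_0)$, global well-posedness, and the positivity of $\LL$ on a suitable subspace, which forces $n_c=z_c=0$, and they prove stability. In particular, $\phi$ is stable when the Hessian $D$ of the energy surface function has a positive direction. They also observe that $\phi$ is spectrally unstable when $D$ is negative definite. The case in which $D\leq0$ is singular is not covered. The criteria of Johnson \cite{johnson}, Bronski, Johnson and Kapitula \cite{BJK}, Deconinck and Kapitula \cite{DK}, Hur and Johnson \cite{HJ}, and Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} likewise require certain determinants to be nonzero. For the fractional KdV equation, Natali, Le and Pelinovsky \cite{NLP} obtain a sharp criterion for spectral stability under an assumption on a kernel, but orbital stability only away from the borderline.

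Two parts of our theorem are essentially known. The stability of strict minimizers is the argument of Cazenave and Lions \cite{CL}. When $n_c\geq1$, the methods of \cite{GSS,grillakis} apply, and Jin, Liao and Lin \cite{JLL} showed that spectral instability implies nonlinear instability for \eqref{eq}. We include short proofs of both parts, because we work with weak solutions.

The new case is $n_c=0<z_c$, where there is no unstable eigenvalue. Its closest precedents concern solitary waves and bound states: Comech and Pelinovsky \cite{CP}, Comech, Cuccagna and Pelinovsky \cite{CCP}, Ohta \cite{ohta}, Maeda \cite{maeda} and Fukaya \cite{fukaya}. From this line of work we take the idea of reducing the energy to a curve and following the conjugate variable. The abstract instability theorem of \cite{maeda} does not apply to \eqref{eq}, since it needs an invertible skew operator. It also excludes a constant reduced energy. Our Proposition \ref{degenerate} needs only that the reduced energy be nonincreasing on one side. The other new ingredients are the bounds on $z_c$ in Lemma \ref{index} and Theorem \ref{fkdv}, which remove the spectral hypothesis.

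In Section \ref{sec2} we reduce the energy to a slice of $\Sigma$. Section \ref{sec3} contains the proof of the main theorem. Explicit criteria and applications are given in Section \ref{sec4}, and Section \ref{sec5} lists what remains undecided.

\medskip
\noindent\textbf{Notation.} The norm and inner product of $L^2_{per}([0,L])$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\perp$ refers to them. The corresponding duality is $\la\cdot,\cdot\ra$. We put $X_-=H_{per}^{-1-\frac m2}([0,L])$. The operator $\partial_x^{-1}$ gives the mean-zero primitive of a mean-zero function. The number of negative eigenvalues of a symmetric operator or matrix is $n(\cdot)$.

\section{The operator $\LL$ and the reduced energy}\label{sec2}

By our standing assumption, $X$ is compactly embedded in $C_{per}([0,L])$ or in $L^{\nu+1}$. Hence $N$ is smooth on $X$, and analytic if $f$ is. Moreover, $N$ and $N':X\to X^*$ send weakly convergent sequences to convergent ones.

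Set $\tilde\phi=\phi-M(\phi)/L$ and $\phi_1=\partial_x^{-1}\tilde\phi$. The functions $1,\tilde\phi,\phi_1$ are mutually orthogonal, and $(\phi',\phi_1)=-\|\tilde\phi\|^2\neq0$. Define
$$
Y=\{v\in X;\ (v,1)=(v,\phi)=(v,\phi_1)=0\},\qquad \sigma(a,b)=\la a,\partial_x^{-1}b\ra .
$$
The form $\sigma$ is skew-symmetric on $Y$, and $|\sigma(a,b)|\leq C\|a\|_{X_-}\|b\|_X$. Since $Y$ is a complement of $\R\phi'$ in $\{1,\phi\}^\perp$, the index and nullity of $q$ on $Y$ are $n_c$ and $z_c$. The reason for using $\phi_1$ instead of $\phi'$ is that $\sigma(\tilde\phi,\cdot)$ vanishes on $Y$.

By \eqref{symbol},
\begin{equation}\label{garding}
q(v)\geq c\|v\|_X^2-C\|v\|^2 .
\end{equation}
We use three standard consequences of \eqref{symbol} and \eqref{garding}. The Fredholm alternative holds for $q$ on every closed subspace of $X$. The form $q$ is coercive on every closed subspace on which it is positive. Finally, $v\in X$ and $\LL v\in H^k_{per}$ imply $v\in H_{per}^{k+m}$.

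\begin{lemma}\label{basic}
The form $\sigma$ is nondegenerate on $Y$. If $(H_0)$ holds, then $n_c+z_c\leq1$.
\end{lemma}
\begin{proof}
If $v\in Y$ and $\sigma(v,\cdot)=0$ on $Y$, then $\partial_x^{-1}v\in\spn\{\tilde\phi,\phi_1\}$, so $v\in\spn\{\phi',\tilde\phi\}$. The conditions $v\perp\tilde\phi$ and $v\perp\phi_1$ then give $v=0$.

If $q\leq0$ on a two-dimensional subspace of $Y$, adding $\phi'$ gives a three-dimensional subspace on which $q\leq0$. This contradicts $(H_0)$.
\end{proof}

For small $v\in Y$ put
$$
U(v)=\phi+v+\gamma(v)\tilde\phi,\qquad \gamma(v)=\big(1-\|v\|^2/\|\tilde\phi\|^2\big)^{1/2}-1 .
$$
The map $U$ parametrizes the set $\{u\in\Sigma;\ (u,\phi_1)=0\}$ near $\phi$. The \emph{reduced energy} is
$$
H(v)=P(U(v))-P(\phi)=G(U(v))-G(\phi).
$$
It is smooth, it is analytic if $f$ is, and $H(v)=\frac12q(v)+O(\|v\|_X^3)$.

\begin{lemma}\label{chart}
Every $u\in\Sigma$ sufficiently close to $\Omega_\phi$ satisfies $u(\cdot+r)=U(v)$ for some $r\in\R$ and $v\in Y$ with $\|v\|_X\leq Cd(u,\Omega_\phi)$. The shift $r$ is unique up to periods of $\phi$, and is locally a smooth function of $u\in X_-$. The wave is a strict minimizer if and only if $H(v)>0$ for all small $v\neq0$.
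\end{lemma}
\begin{proof}
After a translation we may assume $\|u-\phi\|_X=d(u,\Omega_\phi)$. The function $(u,r)\mapsto\la u,\phi_1(\cdot-r)\ra$ is smooth on $X_-\times\R$ and vanishes at $(\phi,0)$, where its $r$-derivative is $-\|\tilde\phi\|^2$. The implicit function theorem gives a unique small zero $r$, with $|r|\leq C\|u-\phi\|_X$. As $\phi$ is smooth, $\|u(\cdot+r)-\phi\|_X\leq C\|u-\phi\|_X$. Uniqueness also shows that $U(v)\notin\Omega_\phi$ for small $v\neq0$, and the last assertion follows.
\end{proof}

Thus $\phi$ is a strict minimizer if $n_c=z_c=0$, and is not one if $n_c\geq1$.

Suppose now that $n_c=0$ and $z_c=1$, and let $\psi$ span the kernel of $q$ on $Y$. Since $\sigma(\psi,\psi)=0$, there is $\chi\in Y$ with
\begin{equation}\label{chi}
\la\LL\chi,\zeta\ra=\sigma(\zeta,\psi),\qquad\zeta\in Y .
\end{equation}
Both $\psi$ and $\chi$ are smooth. By Lemma \ref{basic}, $\chi\notin\R\psi$, so $q(\chi)>0$. Multiplying $\psi$ and $\chi$ by the same constant, we arrange that $q(\chi)=\sigma(\chi,\psi)=1$. Put $Y_1=\{y\in Y;\ \sigma(\chi,y)=0\}$. Then $Y=\R\psi\oplus Y_1$ and $\chi\in Y_1$.

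\begin{lemma}\label{LS}
Let $n_c=0$ and $z_c=1$. There is a smooth curve $v_s=s\psi+O(s^2)$ in $Y$ with $\sigma(\chi,v_s)=s$ and $H'(v_s)=0$ on $Y_1$. Put $g(s)=H(v_s)$. Every small $v\in Y$ is of the form $v=v_s+y$, with $s=\sigma(\chi,v)$ and $y\in Y_1$, and
\begin{equation}\label{split}
c\|y\|_X^2\leq H(v)-g(s)\leq C\|y\|^2_X,\qquad H'(v)y\geq c\|y\|_X^2 .
\end{equation}
In particular, $\phi$ is a strict minimizer if and only if $g(s)>0$ for all small $s\neq0$. If $f$ is analytic, so is $g$.
\end{lemma}
\begin{proof}
The form $q$ is coercive on $Y_1$, and $\la\LL\psi,\cdot\ra=0$ on $Y$. The implicit function theorem therefore gives $v_s$, analytic in $s$ when $H$ is analytic. Taylor's formula at $v_s$ gives \eqref{split}.
\end{proof}

\section{Lyapunov functions, orbital stability and instability}\label{sec3}

We use a class of solutions that contains those given by any well-posedness theory in $H^s_{per}$, $s\geq\frac m2$, with the usual conservation laws.

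\begin{definition}
A solution on $[0,t^*)$ is a weakly continuous map $u:[0,t^*)\to X$ that satisfies \eqref{eq} in the sense of distributions, with $F(u(t))=F(u(0))$ and $P(u(t))\leq P(u(0))$ for all $t$.
\end{definition}

Solutions conserve $M$. They are locally Lipschitz with values in $X_-$, because $u_t=\partial_xP'(u)$.

\begin{lemma}\label{exist}
Every $u_0\in X$ is the initial value of a solution, on an interval that depends only on a bound for $\|u_0\|_X$.
\end{lemma}
\begin{proof}
Let $\Pi_j$ be the Fourier truncation, and solve $\partial_tu_j=\partial_x\Pi_jP'(u_j)$ with $u_j(0)=\Pi_ju_0$. This system conserves $P$ and $F$. As long as $\|u_j\|_X\leq R$, the derivative $\partial_tu_j$ is bounded in $X_-$. On balls of $X$, the functional $N$ is uniformly continuous for the norm of $X_-$. Hence $|N(u_j(t))-N(u_j(0))|\leq1$ for a time that depends only on $R$. The conservation laws then give $\|u_j(t)\|_X^2\leq C(1+\|u_0\|_X^2)$, which is less than $R^2$ if $R$ is large. By the Arzel\`a-Ascoli theorem, a subsequence converges weakly in $X$ for every $t$. The limit is a solution, since $P$ is weakly lower semicontinuous.
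\end{proof}

In particular, a solution can be continued as long as it remains bounded in $X$.

\begin{definition}\label{stabdef}
The wave $\phi$ is orbitally stable if for each $\ve>0$ there is $\delta>0$ such that every solution with $\|u(0)-\phi\|_X<\delta$ satisfies $d(u(t),\Omega_\phi)<\ve$ on its interval of existence.

It is orbitally unstable if there are $\ve>0$ and smooth initial data, converging to $\phi$ in every $H^k_{per}$, from which no solution satisfies $d(u(t),\Omega_\phi)<\ve$ for all $t\geq0$.
\end{definition}

By Lemma \ref{exist} the two properties exclude each other. Each is stronger than its counterpart in \cite{ANP}.

\begin{proposition}\label{stable}
Every strict minimizer is orbitally stable.
\end{proposition}
\begin{proof}
Put $\varrho(u)=\min_r\|u(\cdot+r)-\phi\|+|N(u)-N(\phi)|$. This functional is sequentially weakly continuous on $X$, so it is continuous along solutions. For $v=u(\cdot+r)-\phi$ we have
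$$
\tfrac12\la\MM v,v\ra=P(u)-P(\phi)+N(u)-N(\phi)-(\MM\phi,v).
$$
Consequently, when $\varrho(u)\leq1$,
\begin{equation}\label{rho}
d(u,\Omega_\phi)^2\leq C_0\big(\varrho(u)+(P(u)-P(\phi))_+\big).
\end{equation}
Given $\ve\leq\ve_0$, fix $a\in(0,1]$ with $2C_0a<\ve^2$. By \eqref{rho}, it suffices to show that $\varrho(u(t))<a$ for all $t$ when $u(0)$ is close to $\phi$.

If this fails, there are solutions $u_j$ and times $t_j$ with $u_j(0)\to\phi$ and $\varrho(u_j(t_j))=a$. By \eqref{rho}, the sequence $u_j(t_j)$ has a weak limit point $u_*$. It satisfies $u_*\in\Sigma$, $\varrho(u_*)=a$ and $P(u_*)\leq P(\phi)$. Then $0<d(u_*,\Omega_\phi)<\ve_0$ by \eqref{rho}, which contradicts strict minimality.
\end{proof}

We turn to instability. In the coordinate $v$, the equation has a constant symplectic form.

\begin{lemma}\label{reduced}
Let $\ve$ be small. Let $u$ be a solution with $u(0)=U(v_0)$, $v_0$ small, and $d(u(t),\Omega_\phi)<\ve$ for all $t\geq0$. Then there is $v:[0,\infty)\to Y$, Lipschitz with values in $X_-$, such that $v(0)=v_0$, $\|v(t)\|_X\leq C\ve$, $H(v(t))\leq H(v_0)$, and for almost every $t$
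\begin{equation}\label{ham}
\sigma(\dot v,\zeta)=-H'(v)\zeta,\qquad\zeta\in Y .
\end{equation}
\end{lemma}
\begin{proof}
The solution stays in $\Sigma$. By Lemma \ref{chart}, there is a Lipschitz function $r$ with $r(0)=0$ and $w(t):=u(\cdot+r(t),t)=U(v(t))$. In $X_-$ we have $\dot w=\partial_x(P'(w)+\dot rw)$.

For $\zeta\in Y$, the vector $\hat\zeta=U'(v)\zeta=\zeta+(\gamma'(v)\zeta)\tilde\phi$ is tangent to $\Sigma$ at $w$, so $(w,\hat\zeta)=0$. Therefore
$$
\sigma(\dot w,\hat\zeta)=-\la P'(w)+\dot rw,\hat\zeta\ra=-H'(v)\zeta .
$$
Finally, $\sigma(\dot w,\tilde\phi)=\la\dot w,\phi_1\ra=0$ and $\sigma(\tilde\phi,\zeta)=0$. Hence the left-hand side equals $\sigma(\dot v,\zeta)$.
\end{proof}

In each proof below we take $v_0$ to be $\alpha$ times a fixed smooth element of $Y$, so that $U(v_0)\to\phi$ in every $H^k_{per}$ as $\alpha\downarrow0$. We assume that a function $v$ as in Lemma \ref{reduced} exists, with $\ve$ small and independent of $\alpha$, and we reach a contradiction. No constant depends on $\alpha$.

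\begin{proposition}\label{negative}
The wave is orbitally unstable if either {\rm(a)} $n_c=1$ and $z_c=0$, or {\rm(b)} $(O)$ holds and $n_c\geq1$.
\end{proposition}
\begin{proof}
(a) Choose $\psi\in Y$ with $\|\psi\|=1$ and $\la\LL\psi,\zeta\ra=-\lambda(\psi,\zeta)$ on $Y$, where $\lambda>0$. Then $\psi$ is smooth and $q$ is coercive on $Y\cap\{\psi\}^\perp$. Take $v_0=\alpha\psi$ and put $s=(v,\psi)$. From $H(v)\leq H(v_0)<0$ we get $\|v\|_X^2+|H(v_0)|\leq Cs^2$. Being continuous, $s$ stays above a positive number. By \eqref{ham},
$$
\frac{d}{dt}\sigma(v,\psi)=\lambda s+O(s^2)\geq\frac\lambda2s .
$$
This is impossible, since $\sigma(v,\psi)$ is bounded.

(b) Split $Y=Y_e\oplus Y_o$ into even and odd functions. The two spaces are $q$-orthogonal, $\sigma$ vanishes on each of them, and $q$ is coercive on $Y_o$. For $a\in Y_e$ define $\mathcal Ta\in Y_o$ by
$$
\la\LL\mathcal Ta,\zeta\ra=\sigma(a,\zeta),\qquad\zeta\in Y_o .
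$$
By Lemma \ref{basic}, $|a|_*=q(\mathcal Ta)^{1/2}$ is a Hilbert norm on $Y_e$, and $|a|_*\leq C\|a\|_{X_-}$. By \eqref{garding} and the compactness of $X\subset L^2_{per}$,
\begin{equation}\label{ehrling}
q(a)\geq c\|a\|_X^2-C|a|_*^2 .
\end{equation}
Hence $q$ attains a minimum $-\lambda^2<0$ on the set $\{|a|_*=1\}$, at some $a_0$; we take $\lambda>0$. With $b_0=\mathcal Ta_0$, we have $\la\LL a_0,a\ra=-\lambda^2\sigma(a,b_0)$ for $a\in Y_e$. Bootstrapping the equations for $a_0$ and $b_0$ shows that both are smooth.

Take $v_0=\alpha a_0$, so that $H(v_0)<0$. Write $v=a+b$ with $a\in Y_e$ and $b\in Y_o$, and put $R=|a|_*$. Since $H(v)<0$, we have $v\neq0$ and $q(a)+q(b)\leq C\|v\|_X^3$. With \eqref{ehrling} and the definition of $\lambda$, this gives
$$
0<\|v\|_X\leq CR,\qquad q(b)\leq\lambda^2R^2+CR^3 .
$$
Equation \eqref{ham} with $\zeta\in Y_o$ says that $\frac d{dt}\mathcal Ta=-b+O(\|v\|_X^2)$ in $Y_o$. With $\zeta=a_0+\lambda b_0$ it gives an equation for $\xi=\sigma(v,a_0+\lambda b_0)$. We obtain
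$$
\dot R\leq\lambda R+CR^2,\qquad\dot\xi=\lambda\xi+O(R^2),\qquad \xi(0)=\lambda R(0)>0 .
$$
Suppose that $\xi\geq\lambda R/2$ on $[0,t]$. On that interval $\dot\xi\geq\lambda\xi/2$ and $\frac d{dt}\log(\xi/R)\geq-CR$. The first inequality gives $\int_0^tR\leq4\lambda^{-2}\xi(t)\leq C\ve$. The second then gives
$$
\xi(t)\geq\lambda e^{-C\ve}R(t)>\lambda R(t)/2 .
$$
By continuity, $\xi\geq\lambda R/2$ for all times. So $\xi$ grows exponentially, which is impossible.
\end{proof}

The next result treats the degenerate case. It allows $g$ to be flat, or identically zero.

\begin{proposition}\label{degenerate}
Let $n_c=0$ and $z_c=1$. If $sg'(s)\leq0$ on a one-sided neighborhood of $s=0$, then $\phi$ is orbitally unstable.
\end{proposition}
\begin{proof}
Replacing $(\psi,\chi)$ by $(-\psi,-\chi)$ if necessary, we may assume that $g'\leq0$ on $[0,s_0]$. Take $v_0=\alpha\chi$. Then $H(v_0)\leq\frac34\alpha^2$ for small $\alpha$. Write $v=v_s+y$ as in Lemma \ref{LS}, and let $\delta\leq s_0$ be a bound for $|s|+\|y\|_X$. It can be made as small as we wish by decreasing $\ve$. With primes denoting $s$-derivatives, define
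$$
p=\sigma(y,v_s'),\qquad\rho=\big(\alpha^2-g(s)\big)^{1/2}.
$$
By \eqref{split}, $\rho^2\geq\frac14\alpha^2+c\|y\|_X^2$. The functions $s,p,\rho$ are Lipschitz in $t$, with $s(0)=0$ and $p(0)=\rho(0)=\alpha$.

Since $\chi\in Y_1$, we have $H'(v_s)\chi=0$. So \eqref{ham} and \eqref{chi} give
$$
\dot s=H'(v)\chi=\la\LL\chi,y\ra+O(\delta\|y\|_X)=p+O(\delta\|y\|_X).
$$
In particular, $\dot s=O(\|y\|_X)$. Differentiating $H'(v_s)|_{Y_1}=0$ in $s$ gives $H''(v_s)(v_s',y)=0$. Hence $H'(v)v_s'=g'(s)+O(\|y\|_X^2)$. As $\sigma(v_s',v_s')=0$, it follows that
$$
\dot p=\sigma(\dot v,v_s')+\dot s\,\sigma(y,v_s'')=-g'(s)+O(\|y\|_X^2).
$$
Thus there is $C_1\geq2$, independent of $\alpha$ and $\delta$, such that
\begin{equation}\label{system}
|\dot s|\leq C_1\rho,\qquad|\dot s-p|\leq C_1\delta\rho,\qquad\dot p\geq-g'(s)-C_1\rho^2 .
\end{equation}

Put $\kappa=1/C_1$ and choose $\ve$ so that $\delta\leq\kappa^3/4$. Suppose that $p\geq\kappa\rho$ on $[0,t]$. Then $\dot s\geq\kappa\rho/2$ there, so $s$ is increasing and nonnegative. Therefore $g'(s)\leq0$, $\rho$ is nondecreasing, and
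$$
\dot\rho=-\frac{g'(s)\dot s}{2\rho}\leq-\frac{g'(s)}{2\kappa}.
$$
The last inequality in \eqref{system} now gives $\dot p\geq2\kappa\dot\rho-2C_1^2\rho\dot s$. We integrate, using the monotonicity of $\rho$ and $2\kappa\leq1$:
$$
p(t)\geq\alpha+2\kappa(\rho(t)-\alpha)-2C_1^2\delta\rho(t)\geq\tfrac32\kappa\rho(t).
$$
By continuity, $p\geq\kappa\rho$ for all times. But then $\dot s\geq\kappa\alpha/2$ for all times, contradicting $|s|\leq\delta$.
\end{proof}

\begin{theorem}\label{main}
Assume that $f$ is real-analytic and that $(S)$ holds; this is the case under $(H_0)$. If $\phi$ is a strict minimizer, it is orbitally stable. Otherwise it is orbitally unstable.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{stable}. Suppose that $\phi$ is not a strict minimizer. If $n_c\geq1$, then $(S)$ places us in one of the two cases of Proposition \ref{negative}. If $n_c=0$, then $z_c\geq1$, and so $z_c=1$ by $(S)$. By Lemma \ref{LS}, the analytic function $g$ either vanishes identically or is negative on one side of $0$. In both cases $sg'(s)\leq0$ on one side of $0$, and Proposition \ref{degenerate} applies.
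\end{proof}

\section{Explicit conditions for orbital stability}\label{sec4}

We now express strict minimality through the parameters of the waves. For a function $\EE$ analytic near $p_0\in\R^k$, $k\geq2$, write
$$
e(p)=\EE(p)-\EE(p_0)-\nabla\EE(p_0)\cdot(p-p_0),\qquad D=\nabla^2\EE(p_0).
$$
We say that $\EE$ satisfies $(C)$ at $p_0$ if it lies strictly above its tangent plane along some hypersurface:
\begin{enumerate}
\item[$(C)$] There is a smooth hypersurface $\Gamma\ni p_0$ such that $e>0$ on $\Gamma\setminus\{p_0\}$.
\end{enumerate}

This condition is easy to test in the three cases that will occur.
\begin{itemize}
\item[(i)] If $n(D)\geq2$, then $(C)$ fails, since every hyperplane contains a negative direction of $D$.
\item[(ii)] If $n(D)=1$ and $D$ is invertible, then $(C)$ holds.
\item[(iii)] If $n(D)=1$ and $\ker D=\R a$, let $h(\tau)$ be the critical value of $e$ on $p_0+\tau a+a^\perp$ near $p_0$. Then $(C)$ holds if and only if $h(\tau)>0$ for all small $\tau\neq0$, that is, $h(\tau)=c\tau^{2j}+\cdots$ with $c>0$.
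\end{itemize}
To see (iii), use the Morse lemma with a parameter. It gives analytic coordinates in which
\begin{equation}\label{morse}
e=|\xi|^2-\xi_0^2+h(\tau),\qquad \xi\in\R^{k-2},\qquad h(\tau)=O(\tau^3).
\end{equation}
If $h>0$ for $\tau\neq0$, take $\Gamma=\{\xi_0=0\}$. Conversely, a hypersurface as in $(C)$ cannot be tangent to the $\xi_0$-axis. So it is a graph over $(\xi,\tau)$, and at its points with $\xi=0$ and $\tau\neq0$ we have $h(\tau)\geq e>0$.

\begin{lemma}\label{transfer}
Assume that $n(D)=n_c+1$ and $\dim\ker D=z_c\leq1$. Suppose that $\omega_p,A_p\in\R$ and $w_p\in X$ depend smoothly on $p$, with $w_{p_0}=\phi$ and $(w_p,\phi_1)=0$. Put $G_p=P+\omega_pF+A_pM$ and $\eta=|\nabla e(p)|$, and assume that
\begin{itemize}
\item[(a)] $|M(w_p)-M(\phi)|+|F(w_p)-F(\phi)|+\|G_p'(w_p)\|_{X^*}=O(\eta)$;
\item[(b)] $G_p(w_p)-G_p(\phi)=e(p)+O(\eta^2)$;
\item[(c)] the derivative $\partial_aw_p$ at $p_0$ is nonzero for every nonzero $a\in\ker D$.
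\end{itemize}
Then $\phi$ is a strict minimizer if and only if $\EE$ satisfies $(C)$ at $p_0$.
\end{lemma}
\begin{proof}
Cases (i) and (ii) are immediate, so let $n_c=0$ and $z_c=1$. Let $p(\tau)$ be the curve $\xi=0$, $\xi_0=0$ in \eqref{morse}. Along it, $\eta=O(|h'(\tau)|)$. Let $v(\tau)$ be the $L^2$-orthogonal projection of $w_{p(\tau)}-\phi$ on $Y$. By (a), $U(v(\tau))=w_{p(\tau)}+O(|h'|)$. Since $H=G_p\circ U-G_p(\phi)$ for every $p$, conditions (a) and (b) give
$$
H(v(\tau))=h(\tau)+O(h'(\tau)^2),\qquad H'(v(\tau))=O(|h'(\tau)|).
$$
As $h'=O(\tau^2)$, the vector $v'(0)$ lies in the kernel of $q$ on $Y$. It is nonzero by (c). Hence $s(\tau)=\sigma(\chi,v(\tau))$ is a local diffeomorphism.

The second inequality in \eqref{split} gives $v(\tau)-v_{s(\tau)}=O(|h'|)$. The first then gives
$$
g(s(\tau))=h(\tau)+O(h'(\tau)^2).
$$
Since $h$ is analytic and $O(\tau^3)$, either $h\equiv0$ or $(h')^2=o(|h|)$. So $g$ and $h$ have the same sign at corresponding points, and we conclude by Lemma \ref{LS} and (iii).
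\end{proof}

\begin{theorem}\label{surface}
Let $f$ be real-analytic and assume $(H_0)$. Then $\phi$ belongs to an analytic family $\phi_p$ of $L$-periodic solutions of \eqref{wave}, where $p=(\omega,A)$ is near the parameter $p_0$ of $\phi$. Let
$$
\EE(p)=P(\phi_p)+\omega F(\phi_p)+AM(\phi_p)
$$
be the energy surface function. The wave is orbitally stable if $\EE$ satisfies $(C)$ at $p_0$, and orbitally unstable otherwise. One of the cases {\rm(i)--(iii)} always occurs.
\end{theorem}
\begin{proof}
Let $X_1=\{v\in X;\ (v,\phi_1)=0\}$. Since $(\phi',\phi_1)\neq0$, hypothesis $(H_0)$ shows that $(v,\beta)\mapsto\LL v-\beta\phi_1$ is an isomorphism from $(X_1\cap H_{per}^{1+m})\times\R$ onto $H^1_{per}$. The implicit function theorem gives analytic maps $\phi_p\in X_1$ and $\beta_p$ with $G_p'(\phi_p)=\beta_p\phi_1$. Pairing this equation with $\phi_p'$ gives $\beta_p=0$.

We have $\nabla\EE=(F(\phi_p),M(\phi_p))$ and, at $p_0$,
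$$
\LL\partial_a\phi_p=-(a_1\phi+a_2),\qquad a=(a_1,a_2).
$$
So conditions (a)--(c) of Lemma \ref{transfer} hold with $w_p=\phi_p$. The vectors $\partial_a\phi_p$ form a plane $Z\subset X_1$, on which $q(\partial_a\phi_p)=-a\cdot Da$. The $q$-orthogonal complement of $Z$ in $X_1$ is $Y$. By $(H_0)$, the form $q$ is nondegenerate and has index one on $X_1$.

If $D$ is invertible, then $X_1=Y\oplus Z$. Hence $z_c=0$ and $n_c+n(-D)=1$, that is, $n(D)=n_c+1$.

If $D$ is singular, a vector in $\ker D$ gives a nonzero element of the kernel of $q$ on $Y$. Hence $z_c=1$ and $n_c=0$ by Lemma \ref{basic}. Since $q$ cannot be nonpositive on a plane in $X_1$, we also have $n(D)=1=\dim\ker D$.

In both cases, Lemma \ref{transfer} and Theorem \ref{main} complete the proof.
\end{proof}

\begin{remark}
Here $D$ is the matrix with entries $F_\omega$, $M_\omega=F_A$ and $M_A$. Case {\rm(ii)} is the sufficient condition of \cite{ANP}, case {\rm(i)} is their spectrally unstable case, and case {\rm(iii)} is the one they leave open.
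\end{remark}

\subsection{Applications} We now remove the spectral hypothesis for two families of equations.

\subsubsection{The generalized KdV equation}
Let $\MM=-\partial_x^2$, let $f$ be real-analytic, and let $L$ be the minimal period of $\phi$. Equation \eqref{wave} integrates to
$$
\tfrac12(\phi')^2+V(\phi)=B,\qquad V(u)=W(u)-\tfrac\omega2u^2-Au .
$$
Put $\ell=L/2$. After a translation, $\phi$ is even and decreases from $u_+=\phi(0)$ to $u_-=\phi(\ell)$, with $V'(u_\pm)\neq0$. For $p=(B,A,\omega)$ near the parameter $p_0$ of $\phi$, let $\phi_p$ be the nearby even solution and $T(p)$ its period. The classical action is
$$
\Sa(p)=\int_0^{T(p)}(\phi_p')^2dx=\oint R^{1/2}du,\qquad R=2(B-V(u)).
$$
The last integral is taken over a small complex loop around $[u_-,u_+]$. The function $\Sa$ is analytic, and $\nabla\Sa$ consists of the period, the mass and the momentum of $\phi_p$ over one period.

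For $a\in\R^3$ put $\pi_a(u)=a_1+a_2u+\frac12a_3u^2$, so that $\partial_aR=2\pi_a$. As in \cite{BJK}, the Hessian $D$ of $\Sa$ is a matrix of moments:
\begin{equation}\label{hankel}
a\cdot Da'=\Lambda(\pi_a\pi_{a'}),\qquad\Lambda(k):=-\oint k(u)R^{-3/2}du .
\end{equation}
The first formula in the next lemma was proved in \cite{BMR} under nondegeneracy assumptions, which we need to avoid.

\begin{lemma}\label{index}
Hypothesis $(O)$ holds, $n(D)=n_c+1$, and $\dim\ker D=z_c\leq1$. Moreover, $\pi_a(u_+)\neq0$ for every nonzero $a\in\ker D$.
\end{lemma}
\begin{proof}
The function $\phi'$ vanishes at $0$ and $\ell$ and has one sign in between. So it is the Dirichlet ground state of $\LL$ on $(0,\ell)$, which gives $(O)$.

Let $\pi_*=(u_+-u)(u-u_-)$. For a polynomial $k\neq0$, the loop in $\Lambda(\pi_*k^2)$ can be collapsed onto the real segment, because the singularities are integrable. Hence
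\begin{equation}\label{sign}
\Lambda(\pi_*k^2)=-2\int_{u_-}^{u_+}\pi_*k^2R^{-3/2}du<0 .
\end{equation}
Suppose that $a\in\ker D$ is nonzero and $\pi_a=(u_+-u)k$, with $\deg k\leq1$. Pairing $\pi_a$ with $(u-u_-)k$ in \eqref{hankel} gives $\Lambda(\pi_*k^2)=0$, which contradicts \eqref{sign}. This proves the last assertion, and with it $\dim\ker D\leq1$.

Collapsing the loop also gives $\Lambda(\pi_*^2)<0$. Therefore, on the plane $\mathcal A=\{a;\ \Lambda(\pi_a\pi_*)=0\}$, the form $D$ has index $n(D)-1$ and nullity $\dim\ker D$. It remains to show that these numbers are $n_c$ and $z_c$.

By $(O)$, we may compute $n_c$ and $z_c$ on the even part of $Y$. We identify it with
$$
Y_e=\Big\{v\in H^1(0,\ell);\ \int_0^\ell v\,dx=\int_0^\ell v\phi\,dx=0\Big\}.
$$
The form $q$ is positive on $Y_0=Y_e\cap H_0^1(0,\ell)$, since $\int_0^\ell\phi'dx\neq0$. For $a\in\mathcal A$ define, on $[0,\ell]$,
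$$
v_a=\partial_a\phi_p|_{p_0}+c_a\phi',\qquad c_a=\frac{\Lambda(\pi_a\cdot(u-u_-))}{2(u_+-u_-)} .
$$
For a polynomial $k$, differentiate the identity $\int_0^{T(p)/2}k(\phi_p)dx=\frac12\oint kR^{-1/2}du$ in the direction $a$. This gives
$$
\int_0^\ell k'(\phi)v_a\,dx=\tfrac12\Lambda\big(\pi_a\cdot(k-k(u_-))\big)-c_a\big(k(u_+)-k(u_-)\big).
$$
The right-hand side vanishes for $k=u$ and for $k=\pi_*$. Hence $v_a\in Y_e$. Moreover, $\LL v_a\in\spn\{1,\phi\}$ on $(0,\ell)$, so $v_a$ is $q$-orthogonal to $Y_0$.

Next differentiate the relations $V(\phi_p)=B$ and $\phi_p'=0$, which hold at $x=0$ and at $x=T(p)/2$. Using $\phi''=-V'(\phi)$ and $\partial_aT=\Lambda(\pi_a)$, we find
\begin{align*}
v_a(0)&=\frac{\pi_a(u_+)}{V'(u_+)},& v_a'(0)&=-c_aV'(u_+),\\
v_a(\ell)&=\frac{\pi_a(u_-)}{V'(u_-)},& v_a'(\ell)&=\big(\tfrac12\Lambda(\pi_a)-c_a\big)V'(u_-).
\end{align*}
Since $\Lambda(\pi_*^2)\neq0$, the map $a\mapsto(v_a(0),v_a(\ell))$ is a bijection from $\mathcal A$ onto $\R^2$. Hence $Y_e=Y_0\oplus\{v_a;\ a\in\mathcal A\}$. Finally,
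$$
q(v_a)=2\big[v_av_a'\big]_0^\ell=\pi_a(u_-)\Lambda(\pi_a)+2c_a\big(\pi_a(u_+)-\pi_a(u_-)\big)=\Lambda(\pi_a^2).
$$
The last equality holds because $\pi_a$ differs from its linear interpolant at $u_\pm$ by a multiple of $\pi_*$. So $q(v_a)=a\cdot Da$, and the lemma follows.
\end{proof}

\begin{theorem}\label{gkdv}
Let $f$ be any real-analytic function, and let $\phi$ be any nonconstant periodic wave of $u_t+(f(u))_x+u_{xxx}=0$, of minimal period $L$. The following are equivalent:
\begin{itemize}
\item[(1)] $\phi$ is orbitally stable in $H^1_{per}([0,L])$;
\item[(2)] $\phi$ is a strict minimizer;
\item[(3)] the action $\Sa$ satisfies $(C)$ at $p_0$.
\end{itemize}
When they fail, $\phi$ is orbitally unstable. One of the cases {\rm(i)--(iii)} always occurs.
\end{theorem}
\begin{proof}
By Lemma \ref{index}, $(O)$ holds and $z_c\leq1$. Hence $(S)$ holds, and Theorem \ref{main} applies.

For the equivalence with (3), we use Lemma \ref{transfer} with $\EE=\Sa$ and the even functions $w_p(x)=\phi_p(T(p)x/L)$. The components of $\nabla e$ are the increments of period, mass and momentum, and
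$$
G_p'(w_p)=(1-T^2/L^2)\,\phi_p''(Tx/L).
$$
This gives (a). Condition (b) follows from the identities
\begin{gather*}
G_p(w_p)+BL=\frac12\Big(\frac TL+\frac LT\Big)\Sa(p),\\
G_p(\phi)+BL=\Sa(p_0)+\nabla\Sa(p_0)\cdot(p-p_0).
\end{gather*}
For (c), note that $\partial_aw_p(0)=\pi_a(u_+)/V'(u_+)$, which is nonzero by Lemma \ref{index}.
\end{proof}

\subsubsection{The modified KdV equation}
For $f(u)=u^3$ and $W(u)=u^4/4$, the waves with $A=0$ and $B>0$ are the cnoidal waves
$$
\phi(x)=k\sqrt{2\Delta}\,{\rm cn}(\sqrt\Delta\,x,k),\qquad\omega=(2k^2-1)\Delta,\qquad B=k^2(1-k^2)\Delta^2,
$$
where $\Delta=(\omega^2+4B)^{1/2}$ and $0<k<1$. Let $K$ and $E$ be the complete elliptic integrals, and let $k_*\approx0.909$ be the unique zero of the decreasing function $2E-K$. It is known that stability is lost as $k$ crosses $k_*$; see \cite{DN,CuP}. Our criterion also decides the critical wave.

\begin{corollary}\label{mkdv}
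With respect to its minimal period, the cnoidal wave is orbitally stable if $k\leq k_*$ and orbitally unstable if $k>k_*$.
\end{corollary}
\begin{proof}
The action is even in $A$, and \eqref{hankel} gives $\Sa_{AA}=2\Sa_{B\omega}=2T_\omega$ identically. At $A=0$ we have
$$
T=4K(k)\big(k^2(1-k^2)/B\big)^{1/4},
$$
where $k$ is an increasing function of $\omega/\sqrt B$. Since
$$
\frac d{dk}\log\Big(K(k^2(1-k^2))^{1/4}\Big)=\frac{2E-K}{2k(1-k^2)K},
$$
the derivative $T_\omega$ has the sign of $2E-K$. Homogeneity and the identity $\oint d(uR^{-1/2})=0$ give, respectively,
\begin{equation}\label{euler}
4BT_B+2\omega T_\omega+T=0,\qquad\Sa_{\omega\omega}=-BT_B .
\end{equation}
The $(B,\omega)$-block of $D$ therefore has determinant $-BT_B^2-T_\omega^2<0$. Thus we are in case (ii) for $k<k_*$, in case (i) for $k>k_*$, and in case (iii) for $k=k_*$.

Differentiating the second identity in \eqref{euler} in $B$, and using the first, yields
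$$
\Delta^2T_{\omega\omega}+2\omega T_\omega+\tfrac14T=0 .
$$
At $k=k_*$, where $T_\omega=0$, these relations and their $\omega$-derivatives give
\begin{gather*}
T_B=-\frac T{4B},\qquad\Sa_{\omega\omega}=\frac T4,\qquad T_{\omega\omega}=-\frac T{4\Delta^2},\qquad T_{\omega\omega\omega}=\frac{\omega T}{\Delta^4},\\
T_{B\omega}=\frac{\omega T}{8B\Delta^2},\qquad T_{B\omega\omega}=\frac{(5\Delta^2-8\omega^2)T}{16B\Delta^4}.
\end{gather*}
There the $(B,\omega)$-block is diagonal and $\ker D$ is the $A$-axis. Also $\Sa_{AAAA}=4T_{B\omega\omega}$, $\Sa_{AAB}=2T_{B\omega}$ and $\Sa_{AA\omega}=2T_{\omega\omega}$. Eliminating $B$ and $\omega$, we obtain
$$
h(A)=\Big(\frac{T_{B\omega\omega}}6-\frac{T_{B\omega}^2}{2T_B}-\frac{T_{\omega\omega}^2}{2\Sa_{\omega\omega}}\Big)A^4+O(A^6)=\frac{T}{12\Delta^4}A^4+O(A^6).
$$
So $(C)$ holds at $k=k_*$, and Theorem \ref{gkdv} applies.
\end{proof}

\subsubsection{The fractional KdV equation}
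Let $\MM=(-\partial_x^2)^{m/2}$ with $0<m<2$, and put $\ell=L/2$. We call $\phi$ a \emph{single-lobe} wave if it is even and strictly decreasing on $[0,\ell]$.

We use the Caffarelli-Silvestre extension \cite{CS}, following the nodal domain method of Frank and Lenzmann \cite{FL}, which was adapted to periodic waves in \cite{HJ}. On $\mathcal C=(0,\ell)\times(0,\infty)$, put
$$
\mathcal Q(Z)=c_m\iint_{\mathcal C}y^{1-m}|\nabla Z|^2dxdy+2\int_0^\ell(\omega-f'(\phi))Z(x,0)^2dx .
$$
Let $z_e$ and $z_o$ be the even and odd $L$-periodic extensions of $Z(\cdot,0)$. For a suitable $c_m>0$, expansion in cosine or sine series gives the following standard facts.
\begin{itemize}
\item We have $\mathcal Q(Z)\geq q(z_e)$. If $Z$ vanishes on the vertical sides of $\mathcal C$, then also $\mathcal Q(Z)\geq q(z_o)$.
\item Equality holds exactly when $Z$ is the extension of $z_e$, respectively $z_o$. This extension solves $\operatorname{div}(y^{1-m}\nabla Z)=0$, so it is real-analytic in $\mathcal C$.
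\item The extension $v^*$ of a smooth even function $v$ is continuous up to $y=0$, and $\mathcal Q(v^*,Z)=\la\LL v,z_e\ra$ for every $Z$ of finite energy.
\end{itemize}

The usual nodal argument allows $k+1$ nodal domains to produce $2k$ sign changes. The point of the next lemma is that $(O)$ removes this factor of two.

\begin{lemma}\label{nodal}
Let $\phi$ be a single-lobe wave. Then $(O)$ holds. If $v\in\ker\LL$ is even and changes sign at least $k$ times in $(0,\ell)$, then $n(\LL)\geq k$.
\end{lemma}
\begin{proof}
Let $b$ be an eigenfunction for the lowest eigenvalue of $\LL$ on odd functions, and let $Z$ be its extension. Since $\mathcal Q(|Z|)=\mathcal Q(Z)$, the function $|Z|$ is a minimizer too, so it solves the elliptic equation in $\mathcal C$. By the strong maximum principle, $Z$ has one sign in $\mathcal C$. Hence $b$ has one sign on $(0,\ell)$, and $(b,\phi')\neq0$. As this holds for every such $b$, the lowest odd eigenvalue is $0$ and it is simple. This is $(O)$.

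Now choose points $x_0<\dots<x_k$ in $(0,\ell)$ at which $v$ has alternating signs. Let $\mathcal D_j$ be the component of $\{v^*\neq0\}$ in $(0,\ell)\times[0,\infty)$ that contains $(x_j,0)$. The function $Z_j=v^*\mathbf 1_{\mathcal D_j}$ has finite energy, and $\mathcal Q(Z_j)=\mathcal Q(v^*,Z_j)=0$.

We claim that the sets $\mathcal D_j$ are distinct. Suppose that $\mathcal D_i=\mathcal D_j$ with $i<j$. Then $j\geq i+2$, and a simple arc in $\mathcal D_i$, with interior in $\mathcal C$, joins $(x_i,0)$ to $(x_j,0)$. This arc and the segment between its endpoints enclose $\mathcal D_{i+1}$. So $Z_{i+1}$ vanishes near the vertical sides, and its trace $z$ satisfies
$$
0=\mathcal Q(Z_{i+1})\geq q(z_o)\geq0
$$
by $(O)$. Thus $Z_{i+1}$ is analytic in $\mathcal C$. This is absurd, because it is nonzero and vanishes on an open set.

Every nontrivial combination $Z$ of $Z_0,\dots,Z_{k-1}$ therefore satisfies $\mathcal Q(Z)=0$ and vanishes on $\mathcal D_k$. It is not analytic in $\mathcal C$, so $q(z_e)<0$. Hence $q$ is negative on a $k$-dimensional space.
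\end{proof}

\begin{theorem}\label{fkdv}
Let $0<m<2$, let $f$ be real-analytic, and let $\phi$ be a single-lobe wave. Suppose that $f$ is a polynomial of degree two, or that $n(\LL)\neq2$. Then $\phi$ is orbitally stable if it is a strict minimizer, and orbitally unstable otherwise. In particular, this holds for every single-lobe wave of
$$
u_t+uu_x-\big((-\partial_x^2)^{m/2}u\big)_x=0,\qquad \tfrac13<m<2 .
$$
\end{theorem}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{nodal}, it suffices to exclude the case $n_c=0$, $z_c\geq2$. In that case $n(\LL)\leq2$, since $q\geq0$ on $\{1,\phi\}^\perp$. The kernel $\mathcal K$ of $q$ on $Y$ has dimension at least two. By $(O)$, it consists of smooth even functions $v$ with $\LL v\in\spn\{1,\tilde\phi\}$.

Since $\phi$ is strictly monotone on $[0,\ell]$, a nonzero even function orthogonal to $1,\phi,\dots,\phi^{k-1}$ changes sign at least $k$ times in $(0,\ell)$. Otherwise it would have the same sign as some polynomial in $\phi$ of degree less than $k$.

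Suppose that $n(\LL)\leq1$. Some nonzero $v\in\mathcal K$ is orthogonal to the negative eigenspace of $\LL$, and then $q(v)=0$ forces $\LL v=0$. As $v\perp1,\phi$, Lemma \ref{nodal} gives $n(\LL)\geq2$, a contradiction.

Suppose that $f$ has degree two. Then $\LL1=\omega-f'(\phi)\in\spn\{1,\phi\}$. So every $v\in\mathcal K$ satisfies $(\LL v,1)=0$, that is, $\LL v\in\R\tilde\phi$. Some nonzero $v\in\mathcal K$ therefore satisfies $\LL v=0$. It is orthogonal to $\LL\phi=f(\phi)-\phi f'(\phi)-A$, and hence to $\phi^2$ as well as to $1$ and $\phi$. Lemma \ref{nodal} gives $n(\LL)\geq3$, again a contradiction.
\end{proof}

\section{Scope of the criterion}\label{sec5}

Some hypothesis like $(S)$ is needed in Theorem \ref{main}. If $L$ is a proper multiple of the minimal period of a cnoidal wave of the KdV equation, then $n_c\geq1$ by Sturm's theorem. Nevertheless, smooth perturbations that are small in a higher Sobolev norm stay close to the orbit \cite{DK1}.

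Among waves that satisfy $(O)$, with $f$ analytic, the only case that we leave undecided is that of a wave with $n_c=0$ and $z_c\geq2$ which is not a strict minimizer. We have shown that it cannot occur in the settings of Theorems \ref{surface}, \ref{gkdv} and \ref{fkdv}, but we do not prove the criterion when it does. That case is analogous to the converse of the Lagrange-Dirichlet theorem with several degenerate degrees of freedom. For Newton's equation with an analytic potential, a recent preprint of Yuan \cite{yuan} treats critical points that are not minima; for non-strict minima, see \cite{BMP}.

Finally, Propositions \ref{stable}, \ref{negative} and \ref{degenerate} hold for smooth $f$. Under $(S)$, they decide every wave except possibly those for which $n_c=0$, $z_c=1$, and $g'$ changes sign infinitely often near $0$.

\end{document}
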